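\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
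\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\To}{\longrightarrow}

\title{KZB connections over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the universal KZB connection of a family of pointed nodal curves of any genus over an arbitrary base scheme. It is given by closed formulae without denominators, both along the fibres and along the base, and it defines an integrable logarithmic connection on the moduli stack of stable pointed curves over $\ZZ$. For elliptic curves in characteristic zero, it is the connection of Fonseca and Matthes, up to an explicit change of normalisation.

The universal vector extension is replaced by a torsor $C^\flat\to C$ whose structure sheaf has trivial cohomology in every characteristic. We also determine what survives on the universal vector extension itself: over $\ZZ$, the $n$th Kronecker differential has denominator exactly $n!\prod\ell$, where $\ell$ runs over the primes such that the digits of $n$ in base $\ell$ add up to at least $\ell-1$.
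\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper constructs the universal Knizhnik--Zamolodchikov--Bernard (KZB) connection over the integers. Its starting point is the algebraic construction of Fonseca and Matthes \cite{FM}, which applies to a smooth family of elliptic curves in characteristic zero, punctured at torsion sections. We allow any base scheme, nodal fibres, any genus, and arbitrary marked points.

The characteristic is the main issue. The KZB connection is the differential equation of multiple polylogarithms, and its arithmetic study calls for a model which can be reduced modulo primes. The usual formulae involve exponentials and Bernoulli numbers, so that every prime occurs in their denominators. We shall compute these denominators for the Kronecker differentials, and remove them by a non-commutative change of variables.

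\subsection{The elliptic KZB connection in characteristic zero}

Let $E$ be an elliptic curve over a $\QQ$-algebra $R$ with universal vector extension $\pi:E^\natural\to E$. By a theorem of Coleman and Laumon, $R\Gamma(E^\natural,\cO)=R$. From this, Fonseca and Matthes obtain, locally on $\Spec R$, a basis $\nu,\omega^{(0)},\omega^{(1)},\ldots$ of the relative 1-forms on $E^\natural$ with logarithmic poles along $\pi^{-1}O$ \cite[Theorem 1.1]{FM}. The $\omega^{(n)}$ are the \emph{Kronecker differentials}, and the relative KZB connection is
\begin{equation}\label{eq:FM}
d-\nu\otimes a-\sum_{n\ge0}\omega^{(n)}\otimes\ad_a^nb\qquad\text{on }\cO_{E^\natural}\hot R\nc{a,b}.
\end{equation}
For $R$ smooth over a field, they lift these forms canonically to absolute forms, and find a unique derivation-valued 1-form $\Phi$ which corrects the lift of \eqref{eq:FM} to an integrable connection \cite[Theorems 1.3 and 1.4]{FM}. Our first three theorems extend this construction.

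\subsection{Construction of KZB over an arbitrary base}

Let $S$ be any scheme. Let $p:C\to S$ be a proper flat morphism of finite presentation whose geometric fibres are connected curves of arithmetic genus $g$, with at worst nodes. Let $Z=\{O,P_1,\ldots,P_r\}$ be a set of disjoint sections of the smooth locus, and write $\omega_C$ for the relative dualising sheaf.

The objects below are canonical and commute with base change. Their coordinates depend on a \emph{chart}, which is a non-special divisor of degree $g$ with local equations, over an affine base $\Spec R$. Charts exist \'etale locally on $S$ (\S\ref{par:charts}).

\begin{theorem}\label{thm:A}
There are a flat affine $S$-group scheme $G$ and a $G$-torsor $\pi:C^\flat\to C$ such that $f=p\circ\pi$ satisfies
\[
Rf_*\cO_{C^\flat}=\cO_S .
\]
In a chart, $\Gamma(C^\flat,\pi^*\omega_C(Z))$ has an $R$-basis of Kronecker differentials $\kappa_{j,w}$, characterised by residues, where $1\le j\le g+r$ and $w$ runs over the words in $g$ letters $X_1,\ldots,X_g$. For an elliptic curve in characteristic zero, $E^\flat=E^\natural$.
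\end{theorem}

\begin{theorem}\label{thm:B}
There are a complete Hopf algebra $\Lambda$ over $\cO_S$ and a right $\cO_C\hot\Lambda$-module $\cV$, locally free of rank one, with a $\Lambda$-linear connection $\nabla:\cV\to\omega_C(Z)\hot\cV$ and a vector $1\in O^*\cV$, which is universal among unipotent connections with a vector at $O$. In a chart,
\[
\Lambda=\frac{R\nc{X_i,Y_i,c_P:1\le i\le g,\ P\in Z}}{\big\langle\sum_Pc_P-\sum_i[X_i,Y_i]\big\rangle},
\]
where $c_P$ is the residue of $\nabla$ at $P$. The pullback $\pi^*\cV$ is canonically trivial, and on $C^\flat$
\begin{equation}\label{eq:kzbform}
\nabla=\nabla_0+\sum_{j,w}\kappa_{j,w}\otimes b_j^{\,w}.
\end{equation}
Here $\nabla_0$ involves only the $X_i$, the elements $X_i,b_j$ generate $\Lambda$ freely, and $b\mapsto b^w$ is the right adjoint action of the Hopf algebra $\Lambda$.
\end{theorem}

Let $\Omega^\bullet_S$ and $\Omega^\bullet_C$ denote the complexes of absolute logarithmic forms, which have poles along $Z$ and along the singular fibres (\S\ref{par:log}). We do not assume that $S$ is smooth.

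\begin{theorem}\label{thm:C}
Fix a tangential base point at $O$, for instance a trivialisation of $O^*\omega_C$. There is a unique pair of integrable connections
\[
\delta:\Lambda\To\Omega^1_S\hot\Lambda,\qquad\wt\nabla:\cV\To\Omega^1_C\hot\cV,
\]
compatible with the augmentations, the product of $\Lambda$ and its action on $\cV$, such that $\wt\nabla$ lifts $\nabla$ and $1$ is horizontal at the base point. The coproduct of $\Lambda$ is horizontal, $\delta c_O=0$, and $\delta$ induces the dual of the Gauss--Manin connection on $I/I^2$, where $I$ is the augmentation ideal.
\end{theorem}

As usual, the base point disappears on passing to the adjoint bundle.

\begin{corollary}\label{cor:moduli}
Let $n\ge1$ and $2g-2+n>0$. On the universal stable curve $\Mbar_{g,n+1}\to\Mbar_{g,n}$ over $\ZZ$, the pro-vector bundle $\mathcal{E}nd_\Lambda(\cV)$ has a canonical integrable connection with logarithmic poles along the boundary, which lifts the relative KZB connection.
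\end{corollary}

Since nodal fibres are allowed, Theorem \ref{thm:C} can be iterated. This gives the universal unipotent connection, with its absolute lift, on the compactified configuration spaces of a stable pointed curve over any base (Theorem \ref{thm:conf}).

\subsection{Explicit formulae}

Proposition \ref{prop:theta} gives the connection form $\theta$ of $\nabla$ in closed form. Along the base, $\delta$ is a Hamiltonian derivation (Theorem \ref{thm:hamilton}):
\[
\delta X_i=\frac{\partial H}{\partial Y_i},\qquad\delta Y_i=-\frac{\partial H}{\partial X_i},\qquad\delta c_P=\Big[c_P,\frac{\partial H}{\partial c_P}\Big]\quad(P\ne O).
\]
The Hamiltonian $H$ is the residue pairing of $\frac12\tr\theta^2$ with a Kodaira--Spencer cocycle. The derivatives are cyclic, and the factor $\frac12$ cancels in them.

Now consider the universal Weierstrass curve
\begin{equation}\label{eq:weierstrass}
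E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad R=\ZZ[a_1,a_2,a_3,a_4,a_6][\mathrm{disc}^{-1}].
\end{equation}
Put $t=-x/y$ and $\omega^{(0)}=dx/(2y+a_1x+a_3)=L'(t)dt$, so that $L(t)=t+\cdots$ is the formal logarithm. Let $\wp,\zeta,\sigma$ be the Weierstrass functions, and choose the form $\nu$ in \eqref{eq:FM} to represent the class of $\wp\,\omega^{(0)}$. Write $s_\ell(n)$ for the sum of the digits of $n$ in base $\ell$.

\begin{theorem}\label{thm:D}
Take $Z=\{O\}$.
\begin{enumerate}[(i)]
\item Over $R\otimes\QQ$, the connection \eqref{eq:FM} is the pullback of $(\cV,\nabla)$, under the substitution
\[
X=L^{-1}(a),\qquad Y=-\frac{\ad_a}{\ad_X}\,b+L'(X)\zeta(a)-\frac1X-\frac{L''(X)}{2L'(X)} .
\]
The absolute connection of \cite{FM} differs from $\wt\nabla$ by right multiplication by a 1-form on the base. In particular, the two agree on the adjoint bundle.
\item For $n\ge1$, the least integer $N\ge1$ such that $N\omega^{(n)}$ extends to a logarithmic form on $E^\natural$ over $R$ is
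\[
n!\prod_{\substack{\ell\ \mathrm{prime}\\ s_\ell(n)\ge\ell-1}}\ell .
\]
\end{enumerate}
\end{theorem}

In (i), $\ad_a/\ad_X$ is a power series in the commuting operators of left and right multiplication by $a$. The numbers in (ii) are $2,12,12,720,720,30240,\ldots$. The generators $X,Y$ are not Lie elements, and this cannot be avoided: for $g\ge1$, primitive elements never generate $\Lambda$ outside characteristic zero (Proposition \ref{prop:primitive}).

\subsection{Relation to the literature}

The universal elliptic KZB connection goes back to Calaque--Enriquez--Etingof \cite{CEE} and Levin--Racinet \cite{LR}. Its structure over $\QQ$ is studied in \cite{Hain,Luo,FM}. In higher genus, Enriquez \cite{Enriquez} defined an analytic connection on a fixed curve. Its degenerations are computed in \cite{Ichikawa,BDKSS}, and D'Hoker, Enriquez, Schlotterer and Zerbini \cite{DESZ} extend a real-analytic variant locally in the holomorphic moduli directions. In characteristic zero, Gauss--Manin connections on unipotent fundamental groups of logarithmic families are provided by the general theory of Chiarellotto, Di Proietto and Shiho \cite{CDS}.

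The closest integral results concern the relative connection. Universal unipotent objects are built by successive extensions in Hadian's work \cite{Hadian}. Chatzistamatiou \cite[\S1]{Chatzistamatiou} does this over any ring and shows that their endomorphism algebras are free. Thus the bare existence of $(\cV,\nabla)$ is not new. To our knowledge, the absolute connection over an arbitrary base, the integral formulae for $\nabla$ and $\delta$, and Theorem \ref{thm:D} are new.

Several ideas are borrowed. Over a field, $C^\flat$ is the universal torsor under Nori's unipotent fundamental group \cite{Nori}. For elliptic curves, the idea of repairing the cohomology of $E^\natural$ over $\ZZ$ by changing its integral structure is due to Mochizuki \cite{Mochizuki}. Our coordinates $X_i,Y_i$ are non-commutative analogues of the Tyurin parameters, in which Krichever \cite{Krichever} wrote the isomonodromy equations of a complex curve in Hamiltonian form. The congruence behind Theorem \ref{thm:D}(ii) belongs to the von Staudt theorems of Katz \cite{Katz} and Clarke \cite{Clarke}. The resulting number is the denominator of $B_n(T)/n!$, where $B_n$ is the Bernoulli polynomial (cf.\ \cite{KS}). Finally, the plan of lifting first and then correcting by a derivation is that of \cite{FM}.

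\subsection{What we do}

Instead of bar complexes, we use deformations of the trivial line bundle over non-commutative algebras. Everything rests on one computation of coherent cohomology, Lemma \ref{lem:key}, which holds for arbitrary coefficients. Its first part yields the torsor (Section \ref{sec:torsor}) and the canonical lifts (Section \ref{sec:lifts}). Its second part yields the relative connection (Section \ref{sec:relative}) and the correcting derivation (Section \ref{sec:absolute}). The same lemma proves integrability, so there is no need for the moduli space to be a curve. Sections \ref{sec:formulae} and \ref{sec:elliptic} contain the explicit formulae and the elliptic case.

\section{The universal unipotent torsor of a curve}\label{sec:torsor}

\subsection{Charts}\label{par:charts}

Let $S=\Spec R$. Tensor products with $R$-modules are taken over $R$.

\begin{definition}
A \emph{chart} consists of disjoint sections $Q_1,\ldots,Q_g$ of the smooth locus, each of which either belongs to $Z$ or is disjoint from it, and of equations $t_i$ for $Q_i$ on open neighbourhoods $U_i$, such that
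\[
H^0(C,\omega_C)\To R^g,\qquad\eta\longmapsto(\Res_{Q_i}\eta/t_i)_i
\]
is bijective. We put $U_0=C\setminus\bigcup_iQ_i$. For $i\ge1$ we shrink $U_i$ so that, among the markings and the $Q_j$, it meets only $Q_i$.
\end{definition}

Charts exist \'etale locally on $S$. Indeed, over a separably closed field the smooth rational points are dense, and a section of $\omega_C$ vanishing on a dense set is zero. One can therefore choose $g$ suitable points outside $Z$ and spread them out.

In a chart, for every $R$-module $M$,
\begin{equation}\label{eq:basic}
\begin{aligned}
H^0(\cO_C(-O)\otimes M)&=0,&\qquad M^g&\cong H^1(\cO_C(-O)\otimes M),\\
H^1(\omega_C(Z)\otimes M)&=0,&H^0(\omega_C(Z)\otimes M)&\cong M^{g+r}.
\end{aligned}
\end{equation}
The first isomorphism sends $(m_i)$ to the cocycle equal to $m_i/t_i$ on $U_0\cap U_i$. The second is given by $\Res_{Q_i}\eta/t_i$ and $\Res_{P_j}\eta$. To see this, note that the vanishing statements hold on geometric fibres, which are connected and reduced. By cohomology and base change, they hold in general, and the other two statements reduce to $M=R$. There they follow from duality and from the exact sequence $0\to H^0(\omega_C)\to H^0(\omega_C(Z))\to R^r\to0$.

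We work in a chart from now on. The objects $C^\flat,\Lambda,\cV,\nabla,\delta,\wt\nabla$ will be determined, up to unique isomorphism, by properties which do not involve the chart and are stable under base change. They therefore descend to any $S$.

\subsection{Line bundles over non-commutative algebras}

A \emph{test algebra} is an associative $R$-algebra $B=R\oplus I_B$, where $I_B$ is a nilpotent two-sided ideal. On all bimodules, $R$ acts centrally, and no flatness is assumed. Statements about complete algebras and modules are understood modulo each power of the augmentation ideal, and maps between them are continuous.

A \emph{$B$-line bundle} is a right $\cO_C\otimes B$-module $\cL$, locally free of rank one, with an isomorphism $\cL/\cL I_B\cong\cO_C$ and a vector $1\in O^*\cL$ lifting $1$. A \emph{frame} is a local section lifting $1\in\cO_C$.

For $X=(X_i)\in I_B^g$, set
\[
h_i=t_i-X_i,\qquad u_i=1-X_i/t_i .
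\]
These are invertible on $U_0\cap U_i$, with $h_i^{-1}=\sum_{n\ge0}X_i^nt_i^{-n-1}$. Let $\cP_X$ be the $B$-line bundle with frames $e_i$ on $U_i$, for $0\le i\le g$, related by $e_i=e_0u_i$. Each marking lies in exactly one $U_i$. We always use the corresponding frame there, and its value at $O$ is the vector $1$.

For a $B$-bimodule $M$, put $\cE(M)=\mathcal{H}om_{\cO_C\otimes B}(\cP_X,\cP_X\otimes_BM)$. Its sections are families $(\eta_i)$ of sections of $\cO_{U_i}\otimes M$ such that $\eta_i=u_i^{-1}\eta_0u_i$.

\begin{lemma}\label{lem:key}
Let $M$ be a $B$-bimodule.
\begin{enumerate}[(i)]
\item We have $H^0(\cE(M)(-O))=0$. Sending $(m_i)$ to the cocycle given by $h_i^{-1}m_i$ on $U_0\cap U_i$, in the frame $e_i$, defines a bijection $M^g\to H^1(\cE(M)(-O))$.
\item We have $H^1(\omega_C(Z)\otimes\cE(M))=0$. The \emph{coordinates}
\[
\Res_{Q_i}(\eta_ih_i^{-1})\quad(1\le i\le g),\qquad\Res_{P_j}\eta\quad(1\le j\le r)
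\]
define a bijection $H^0(\omega_C(Z)\otimes\cE(M))\to M^{g+r}$.
\item The modules $H^0(\cE(M))$ and $H^1(\cE(M))$ are the kernel and cokernel of $M\to M^g$, $m\mapsto([X_i,m])_i$. The section attached to $m$ is the constant $m$ in each frame $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I_B$ acts by zero on both sides of $M$, then (i) and (ii) are \eqref{eq:basic}. In general, the submodules $\sum_{i+j=n}I_B^iMI_B^j$ form a finite filtration whose quotients are of this kind. The functor $\cE$ is exact since $C$ is flat over $R$, and the maps in (i) and (ii) are natural in $M$. So both statements follow by induction from the long exact sequences.

For (iii), use $0\to\cE(M)(-O)\to\cE(M)\to O_*M\to0$. Lift $m\in M$ by the constant section in each frame. Since $m-u_i^{-1}mu_i=-h_i^{-1}[X_i,m]$, part (i) identifies the connecting map with $m\mapsto([X_i,m])_i$, up to sign.
\end{proof}

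\begin{proposition}\label{prop:bundles}
Every $B$-line bundle is isomorphic to $\cP_X$ for a unique $X\in I_B^g$, and the isomorphism is unique.
\end{proposition}

\begin{proof}
Let $J$ be the last non-zero power of $I_B$, and assume the result for $B/J$. Lifts to $B$ of a given $B/J$-line bundle $\cP_{\bar X}$ are locally isomorphic, with automorphism sheaf $\cO_C(-O)\otimes J$. So they have no non-trivial automorphisms, and their classes form a torsor under $H^1(\cO_C(-O)\otimes J)$. Changing a lift $X$ of $\bar X$ by $(m_i)\in J^g$ multiplies $u_i$ by $1-m_i/t_i$. By \eqref{eq:basic}, each class is obtained exactly once.
\end{proof}

\subsection{Definition and coherent cohomology}\label{par:torsor}

By Proposition \ref{prop:bundles}, there is a universal line bundle $\cP$ over $A=R\nc{X_1,\ldots,X_g}$. The tensor square $\cP\hot_{\cO_C}\cP$ is an $A\hot A$-line bundle. Classifying it gives an algebra map $\Delta:A\to A\hot A$ and a compatible map $\Delta:\cP\to\cP\hot_{\cO_C}\cP$. By uniqueness, both are coassociative, cocommutative and counital. An antipode exists by completeness, so $A$ is a complete Hopf algebra.

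Let $A^\vee$ and $\cP^\vee$ be the continuous duals, over $R$ and $\cO_C$ respectively. They are commutative algebras, and $A^\vee$ has the basis $w^*$ dual to the words $w$ in the $X_i$.

\begin{definition}
We set $G=\Spec A^\vee$ and $C^\flat=\Spec_C\cP^\vee$.
\end{definition}

The points of $G$ are the group-like elements of $A$, and the points of $C^\flat$ are the group-like frames of $\cP$. Two such frames differ by a unique point of $G$. Both $\cP^\vee$ and $\cP^\vee/\cO_C$ are flat, so $\pi:C^\flat\to C$ is faithfully flat. Hence it is a $G$-torsor. It carries a tautological frame $\gamma$ of $\pi^*\cP$.

Make $A^\vee$ a bimodule, with left action through the augmentation and right action $(\phi x)(x')=\phi(xx')$. Then $\cP^\vee=\cE(A^\vee)$, and Lemma \ref{lem:key} applies by passage to the direct limit. The map in its part (iii) is, up to sign, the dual of
\[
A^g\To A,\qquad(x_i)\longmapsto\textstyle\sum_iX_ix_i ,
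\]
which is an isomorphism onto the augmentation ideal. Since $\pi$ is affine, this proves $Rf_*\cO_{C^\flat}=\cO_S$.

\subsection{Kronecker differentials}

Part (ii) of the same lemma gives an isomorphism
\begin{equation}\label{eq:kronecker}
\Gamma(C^\flat,\pi^*\omega_C(Z))\cong(A^\vee)^{g+r}=\cO(G)^{g+r}.
\end{equation}
It commutes with right translation by $G$, which acts on $A^\vee$ by bimodule maps.

\begin{definition}
The \emph{Kronecker differential} $\kappa_{j,w}$ is the section whose $j$th coordinate in \eqref{eq:kronecker} is $w^*$ and whose other coordinates vanish.
\end{definition}

This proves Theorem \ref{thm:A}, except for its last sentence, which is checked in \S\ref{par:comparison}.

\section{Relative KZB connections}\label{sec:relative}

\subsection{The fundamental Hopf algebra}

A \emph{$B$-connection} on a $B$-line bundle $\cL$ is a $B$-linear connection $\cL\to\omega_C(Z)\otimes\cL$ which reduces to $d$ modulo $I_B$. On $\cP_X$, it is given by $\nabla e_i=e_i\theta_i$, where $\theta_i\in\Gamma(U_i,\omega_C(Z)\otimes I_B)$ and $\theta_i=u_i^{-1}\theta_0u_i+u_i^{-1}du_i$. Equivalently,
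\begin{equation}\label{eq:gauge}
\theta_0=h_i\theta_ih_i^{-1}+(t_i^{-1}-h_i^{-1})dt_i .
\end{equation}
Let $c_P$ be the residue of the connection form at $P\in Z$, and put
\begin{equation}\label{eq:Y}
Y_i=\Res_{Q_i}(\theta_ih_i^{-1})=\Res_{Q_i}(h_i^{-1}\theta_0).
\end{equation}
The two residues agree by \eqref{eq:gauge}, since $h_i^{-1}(t_i^{-1}-h_i^{-1})$ involves only powers $t_i^{-n}$ with $n\ge3$.

\begin{proposition}\label{prop:connections}
The elements $Y_1,\ldots,Y_g,c_{P_1},\ldots,c_{P_r}$ define a bijection from the set of $B$-connections on $\cP_X$ to $I_B^{g+r}$. Moreover,
\[
\sum_{P\in Z}c_P=\sum_{i=1}^g[X_i,Y_i].
\]
\end{proposition}

\begin{proof}
Local $B$-connections form a torsor under $\omega_C(Z)\otimes\cE(I_B)$. The first assertion is therefore Lemma \ref{lem:key}(ii).

For the second, fix $i$ and omit it from $t,h,u,X,Y$. Expand $\theta_i=(c/t+\sum_{n\ge0}v_nt^n)dt$, where $c=c_{Q_i}$ if $Q_i\in Z$ and $c=0$ otherwise. Then $Y=\sum v_nX^n$. For $n\ge0$, the series $t^nh^{-1}$ has polar part $X^nh^{-1}$. So $h(\sum v_nt^n)h^{-1}$ has polar part $(YX-XY)h^{-1}$. By \eqref{eq:gauge}, the polar part of $\theta_0$ at $Q_i$ is
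\begin{equation}\label{eq:polar}
\big(t^{-1}-(1+[X,Y]-uc)\,h^{-1}\big)dt .
\end{equation}
Its residue is $c-[X,Y]$. Now apply the residue theorem to $\theta_0$.
\end{proof}

Let $\Lambda$ be the algebra displayed in Theorem \ref{thm:B}, with augmentation ideal $I$. It is the free complete algebra on $X_i,Y_i,c_{P_j}$.

\begin{definition}
The \emph{relative KZB connection} is the $\Lambda$-connection $\nabla$ on $\cV=\cP\hot_A\Lambda$ with coordinates $Y_i,c_{P_j}$. From now on $\theta_i$ denote its connection forms.
\end{definition}

By Propositions \ref{prop:bundles} and \ref{prop:connections}, every $B$-line bundle with connection is induced from $(\cV,\nabla)$ by a unique augmented map $\Lambda\to B$, up to unique isomorphism. As in \S\ref{par:torsor}, the tensor product makes $\Lambda$ a complete Hopf algebra, containing $A$ as a Hopf subalgebra. Taking $B=R[\epsilon]/\epsilon^2$ shows that $I/I^2$ is dual to
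\[
H^1_\dR(C/S)=\mathbb{H}^1(C,\cO_C\to\omega_C(Z)).
\]

The next lemma will be used repeatedly.

\begin{lemma}\label{lem:derivations}
Let $M$ be a complete $\Lambda$-bimodule. The map $\Phi\mapsto\Phi(\theta)=(\Phi\theta_i)_i$ is a bijection from the $R$-linear derivations $\Lambda\to M$ vanishing on $A$ to $H^0(\omega_C(Z)\hot\cE(M))$.
\end{lemma}

\begin{proof}
Since $\Phi$ kills $h_i$, equations \eqref{eq:gauge} and \eqref{eq:Y} show that $\Phi(\theta)$ is a section with coordinates $\Phi Y_i$ and $\Phi c_{P_j}$. These values are arbitrary and determine $\Phi$. Apply Lemma \ref{lem:key}(ii).
\end{proof}

\subsection{Universal property}

A vector bundle $\cW$ with a connection $\cW\to\omega_C(Z)\otimes\cW$ is \emph{unipotent} if it is an iterated extension of connections $(\cO_C\otimes N,d)$, with $N$ finite projective over $R$. Similarly, a left $\Lambda$-module is unipotent if it is an iterated extension of finite projective $R$-modules killed by $I$.

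\begin{proposition}\label{prop:universal}
The functor $N\mapsto\cV\otimes_\Lambda N$ is an equivalence from unipotent $\Lambda$-modules to unipotent connections. In particular, for $\cW$ unipotent, $\varphi\mapsto\varphi(1)$ is a bijection from horizontal maps $\cV\to\cW$ to $O^*\cW$.
\end{proposition}

\begin{proof}
A linear map $\cV\otimes_\Lambda N\to\cV\otimes_\Lambda N'$ is a section of $\cE(\Hom_R(N,N'))$. By Lemma \ref{lem:key}(iii), it is a constant $m$ commuting with the $X_i$. It is horizontal when $[\theta_i,m]=0$ for all $i$. By Lemma \ref{lem:derivations}, applied to the derivation $[\,\cdot\,,m]$, this means that $m$ is $\Lambda$-linear.

Let $\cW$ be unipotent. Choose a filtration as in the definition and put $N=O^*\cW$, so that $\gr\cW=\cO_C\otimes\gr N$. Let $I_B$ consist of the endomorphisms of $N$ which lower the filtration strictly, and let $B=R\oplus I_B$. Consider the sheaf $\cL$ of pairs $(\lambda,\varphi)$, where $\lambda\in\cO_C$ and $\varphi:\cO_C\otimes N\to\cW$ is a filtered map with $\gr\varphi=\lambda$. It is a $B$-line bundle with connection, and $\cW=\cL\otimes_BN$. The classifying map $\Lambda\to B$ gives $\cW\cong\cV\otimes_\Lambda N$.

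The last assertion is the identity $\Hom_\Lambda(\Lambda,N)=N$.
\end{proof}

\subsection{The KZB form}

Let $\nabla_0$ be the connection on $\cP$, and hence on $\cV$, with coordinates $Y_i=c_{P_j}=0$. For $x\in A$ with $\Delta x=\sum x'\otimes x''$, and $b\in\Lambda$, put $b^x=\sum\iota(x')bx''$, where $\iota$ is the antipode.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Only \eqref{eq:kzbform} remains. The frame $\gamma$ trivialises $\pi^*\cV$. Write $(\nabla-\nabla_0)\gamma=\gamma K$, with $K\in\Gamma(C^\flat,\pi^*\omega_C(Z))\hot I$. Translation by $u\in G$ changes $K$ into $u^{-1}Ku$. Under \eqref{eq:kronecker}, $K$ is therefore a family of functions $k_j:G\to I$ with $k_j(u)=u^{-1}b_ju$, where $b_j=k_j(1)$. Evaluating at the universal point $u=\sum_ww^*\otimes w$ gives $k_j=\sum_ww^*\otimes b_j^{\,w}$, which is \eqref{eq:kzbform}.

Conjugation is trivial on $I/I^2$. So, modulo $I^2$, the $b_j$ are the coordinates $Y_i,c_{P_j}$ of $\nabla-\nabla_0$. Hence $X_i,b_j$ are free generators.
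\end{proof}

In characteristic zero and genus one, the dual of $\Lambda$ is a shuffle Hopf algebra \cite[Theorem 5.8]{FM}. This is the one structural feature which does not extend.

\begin{proposition}\label{prop:primitive}
If $g\ge1$ and $\Lambda$ is topologically generated by primitive elements, then $R$ is a $\QQ$-algebra.
\end{proposition}

\begin{proof}
Otherwise, we may base change to a field of characteristic $\ell>0$. The abelianisation $\Lambda^{\rm ab}$ defines a commutative formal group. Multiplication by $\ell$ kills primitive functions, so it is zero on this group. It is then zero on the formal group defined by the Hopf subalgebra $A^{\rm ab}$. By Proposition \ref{prop:bundles}, the latter is the completion of $\mathrm{Pic}^0(C)$. But $\mathrm{Pic}^0(C)$ is semi-abelian of dimension $g$, so multiplication by $\ell$ has finite kernel on it. This is a contradiction.
\end{proof}

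\section{Canonical lifts}\label{sec:lifts}

\subsection{Absolute logarithmic differentials}\label{par:log}

Give $(C,Z)$ and $S$ their canonical logarithmic structures \cite{FKato,Olsson}. For stable curves, these are pulled back from the boundary divisors of the moduli stacks. Let $\Omega^\bullet_C$ and $\Omega^\bullet_S$ be the logarithmic de Rham complexes over a fixed ground ring, for example $\ZZ$. When $C/S$ is smooth, they consist of K\"ahler forms, with logarithmic poles along $Z$ in the case of $C$.

The map $p$ is log smooth, with relative differentials $\omega_C(Z)$. By \cite[Proposition 3.12]{KKato}, we have locally split exact sequences
\begin{equation}\label{eq:koszul}
0\To p^*\Omega^n_S\To\Omega^n_C\To\omega_C(Z)\otimes\Omega^{n-1}_S\To0 .
\end{equation}
We call the image of a form on the right its \emph{relative part}. Over an affine base, we identify $\Omega^n_S$ with its module of sections.

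\begin{definition}
A \emph{tangential base point} at $O$ is a linear retraction $\ev:O^*\Omega^1_C\to\Omega^1_S$ such that $\ev(d\log z)$ is closed, where $z$ is a local equation of $O$.
\end{definition}

Near $O$, the algebra $\Omega^\bullet_C$ is generated by functions, by $\Omega^1_S$ and by $d\log z$. For any retraction and any function $\lambda$ we have $\ev(d\lambda)=d(O^*\lambda)$, because $dz=z\,d\log z$. So the condition says exactly that the induced map $\ev:\Omega^\bullet_C\to O_*\Omega^\bullet_S$ commutes with $d$. A trivialisation $dz$ of $O^*\omega_C$ defines a base point by $\ev(d\log z)=0$. We now fix a base point.

\subsection{The canonical lift of the KZB form}

By a \emph{connection on $\Lambda$} we mean a derivation $\delta:\Lambda\to\Omega^1_S\hot\Lambda$ which extends $d$ on $R$ and maps $I$ to $\Omega^1_S\hot I$. Its values on the free generators can be chosen arbitrarily in $\Omega^1_S\hot I$. It extends to a graded derivation of $\Omega^\bullet_C\hot\Lambda$ by
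\[
D(\eta\otimes x)=d\eta\otimes x+(-1)^{\deg\eta}\eta\wedge\delta x .
\]
The square $D^2$ is the $\Omega^\bullet_C$-linear extension of the curvature $\delta^2:\Lambda\to\Omega^2_S\hot I$, which is an $R$-linear derivation.

A \emph{$\delta$-lift} of $\nabla$ is a connection $\wt\nabla:\cV\to\Omega^1_C\hot\cV$ which lifts $\nabla$, reduces to $d$ modulo $I$, and satisfies $\wt\nabla(vx)=(\wt\nabla v)x+v\,\delta x$ for $x\in\Lambda$. Writing $\wt\nabla e_i=e_i\wt\theta_i$, this amounts to lifts $\wt\theta_i\in\Gamma(U_i,\Omega^1_C\hot I)$ of the $\theta_i$ such that
\begin{equation}\label{eq:lift}
\wt\theta_i=u_i^{-1}\wt\theta_0u_i+u_i^{-1}Du_i=u_i^{-1}\wt\theta_0u_i+(h_i^{-1}-t_i^{-1})dt_i-h_i^{-1}\delta X_i .
\end{equation}
The lift is \emph{normalised} if $\ev(\wt\theta)=0$, where $\wt\theta$ is its form in a frame with value $1$ at $O$. This does not depend on the frame. It is what we mean by $1$ being horizontal at the base point.

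\begin{theorem}\label{thm:lift}
There are unique elements $\delta X_1,\ldots,\delta X_g\in\Omega^1_S\hot I$ and unique normalised lifts $\wt\theta_i$ of the $\theta_i$ which satisfy \eqref{eq:lift}.
\end{theorem}

\begin{proof}
Put $M=\Omega^1_S\hot I$ and choose $(\delta X_i)\in M^g$ arbitrarily. By \eqref{eq:koszul}, normalised lifts exist locally on $C$, and they form a torsor under $\cE(M)(-O)$. By \eqref{eq:lift}, adding $m_i$ to $\delta X_i$ changes the class of this torsor by the cocycle $(h_i^{-1}m_i)$, up to sign. By Lemma \ref{lem:key}(i), the class vanishes for exactly one choice of $(\delta X_i)$, and the torsor then has exactly one section.
\end{proof}

\section{Absolute KZB connections}\label{sec:absolute}

\subsection{Integrability}

The \emph{curvature forms} of a $\delta$-lift are $F_i=D\wt\theta_i+\wt\theta_i\wedge\wt\theta_i$. We have $\wt\nabla^2(e_ix)=e_i(F_ix+\delta^2x)$ for $x\in\Lambda$, and
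\begin{gather}
F_i=u_i^{-1}F_0u_i-h_i^{-1}\delta^2X_i,\label{eq:curv}\\
DF_i=D^2\wt\theta_i+F_i\wedge\wt\theta_i-\wt\theta_i\wedge F_i .\label{eq:bianchi}
\end{gather}

\begin{theorem}\label{thm:integrable}
There is a unique pair consisting of a connection $\delta$ on $\Lambda$ and a normalised $\delta$-lift $\wt\nabla$ whose curvature forms have zero relative part. Both $\delta$ and $\wt\nabla$ are integrable.
\end{theorem}

\begin{proof}
Theorem \ref{thm:lift} determines $\delta X_i$ and $\wt\theta_i$. Choose the values of $\delta$ on the other generators arbitrarily, and put $M=\Omega^1_S\hot I$. By \eqref{eq:curv}, the relative parts of the $F_i$ form a global section $\bar F$ of $\omega_C(Z)\hot\cE(M)$. The other choices are $\delta+\Phi$, where $\Phi:\Lambda\to M$ is an $R$-linear derivation vanishing on $A$. This change replaces $\bar F$ by $\bar F-\Phi(\theta)$. By Lemma \ref{lem:derivations}, exactly one choice gives $\bar F=0$.

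With this choice, $F_i$ is a section of $\cO_{U_i}\hot M'$, where $M'=\Omega^2_S\hot I$. It vanishes along $O$, because $\ev$ commutes with $D$ and with products, and the lift is normalised. Thus \eqref{eq:curv} exhibits $(h_i^{-1}\delta^2X_i)$ as a coboundary in $\cE(M')(-O)$. By Lemma \ref{lem:key}(i), $\delta^2X_i=0$. Then $(F_i)$ is a global section of $\cE(M')(-O)$, so it is zero.

Now \eqref{eq:bianchi} gives $D^2\wt\theta_i=0$. The relative part of this equation is $\delta^2(\theta)=0$. As $\delta^2$ vanishes on $A$, Lemma \ref{lem:derivations} gives $\delta^2=0$. Hence $\wt\nabla^2=0$ as well.
\end{proof}

\begin{definition}
We call $\wt\nabla$ the \emph{absolute KZB connection}, and $\delta$ the \emph{Gauss--Manin connection} on $\Lambda$.
\end{definition}

We record the local form of integrability. Let $t$ be a local equation of a section of the smooth locus. Expand a connection form of $\wt\nabla$ along it as $\vartheta\,dt+\psi$, where $\vartheta$ and $\psi$ are Laurent series in $t$ with coefficients in $I$ and $\Omega^1_S\hot I$. Letting $\delta$ act on coefficients, we have
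\begin{equation}\label{eq:lax}
\delta\vartheta=\partial_t\psi+[\vartheta,\psi].
\end{equation}
At $P\in Z$, in the frame attached to $P$, the series $\psi$ is regular. Denote its constant term by $\beta_P$. Taking residues in \eqref{eq:lax} gives
\begin{equation}\label{eq:deltac}
\delta c_P=[c_P,\beta_P].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Existence and uniqueness follow from Theorem \ref{thm:integrable}. The normalisation reads $\beta_O=-\ev(d\log t)\,c_O$, so \eqref{eq:deltac} gives $\delta c_O=0$.

Let $B=\Lambda\hot\Lambda$, with the tensor product connection $\delta_B$, and regard it as a $\Lambda$-bimodule through $\Delta$. Then $\Psi=\delta_B\Delta-\Delta\delta$ is an $R$-linear derivation. The bundle $\cV\hot_{\cO_C}\cV=\cV\hot_\Lambda B$ carries the tensor square of $\wt\nabla$, which is integrable and normalised. Write its forms in the frames $e_i$ as $\Delta\wt\theta_i+\alpha_i$. The $\alpha_i$ have zero relative part and vanish along $O$, and \eqref{eq:lift} gives
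\[
\alpha_i=u_i^{-1}\alpha_0u_i-h_i^{-1}\Psi X_i .
\]
By Lemma \ref{lem:key}(i), $\Psi X_i=0$ and $\alpha_i=0$. The curvature forms of the tensor square and the forms $\Delta F_i$ both vanish, and their difference has relative part $-\Psi(\theta)$. Lemma \ref{lem:derivations} gives $\Psi=0$, so $\Delta$ is horizontal.

Finally, $(\cV/\cV I^2,\wt\nabla)$ is an extension of $(\cO_C,d)$ by $p^*(I/I^2,\delta)$. Its relative class is the identity element of $H^1_\dR(C/S)\otimes I/I^2$. This class comes from absolute de Rham cohomology, so it is killed by the connecting map of \eqref{eq:koszul}. By \cite{KO}, that map is the tensor product of the Gauss--Manin connection and $\delta$. Hence these two connections are dual.
\end{proof}

\subsection{Change of normalisation}

\begin{lemma}\label{lem:renormalise}
Let $\delta'$ be a connection on $\Lambda$ and $\wt\nabla'$ an integrable $\delta'$-lift of $\nabla$. Let $\wt\theta'$ be its form in a frame with value $1$ at $O$, and put $\beta=\ev(\wt\theta')$. Then
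\[
\delta=\delta'+\ad_\beta,\qquad\wt\nabla v=\wt\nabla'v-v\beta .
\]
\end{lemma}

\begin{proof}
The right-hand sides define a connection on $\Lambda$ and a normalised lift, with forms $\wt\theta'_i-\beta$. The curvature forms of this lift are $-D'\beta-\beta\wedge\beta$, which has zero relative part. Apply Theorem \ref{thm:integrable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
Tangential base points exist locally on $\Mbar_{g,n}$. By Lemma \ref{lem:renormalise}, the connections attached to two of them differ by a right multiplication. This commutes with $\Lambda$-linear endomorphisms of $\cV$, so the induced connections on $\mathcal{E}nd_\Lambda(\cV)$ agree and glue.
\end{proof}

\subsection{Configuration spaces}

Assume that $(C,Z)$ is stable and $S$ is affine. Let
\[
C_n=S\times_{\Mbar_{g,r+1}}\Mbar_{g,r+1+n},
\]
with the logarithmic structure given by the boundary. For $C$ smooth, this compactifies the configuration space of $n$ points in $C\setminus Z$. By \cite{Knudsen}, $p_n:C_n\to C_{n-1}$ is a stable curve, marked by $Z$ and by $n-1$ further sections. Let $O_n$ be its first marking.

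Let $\rho_n:C_n\to C$ be the map which retains the last point. If $z$ is a local equation of $O$, then $\rho_n^*d\log z$ is closed and has residue $1$ along $O_n$. Sending it to $\ev(d\log z)$ defines a tangential base point at $O_n$. Let $\cV_n$ be the corresponding absolute KZB connection of $C_n/C_{n-1}$, and define integrable absolute connections
\[
\mathcal{U}_0=\cO_S,\qquad\mathcal{U}_n=\cV_n\hot_{\cO_{C_n}}p_n^*\mathcal{U}_{n-1}.
\]
The pro-vector bundle $\mathcal{U}_n$ has a vector $1$ along the section $o_n=O_n\circ\cdots\circ O_1$.

\begin{theorem}\label{thm:conf}
Relative to $S$, the connection $\mathcal{U}_n$ is pro-unipotent. For every unipotent integrable logarithmic connection $\cW$ on $C_n/S$, evaluation at $1$ is a bijection from horizontal maps $\mathcal{U}_n\to\cW$ to $o_n^*\cW$.
\end{theorem}

\begin{proof}
Pullback by $\rho_n$ and the residues at the $n-1$ further markings give
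\[
0\To\cO_{C_{n-1}}\otimes H^1_\dR(C/S)\To H^1_\dR(C_n/C_{n-1})\To\cO_{C_{n-1}}^{\,n-1}\To0 .
\]
This is a complex of horizontal maps of vector bundles, as one checks in the universal case on the dense open set of smooth curves. On a geometric fibre, $\rho_n$ contracts trees of rational curves. It is thus bijective on $H^1(\cO)$ and injective on logarithmic 1-forms. The residue map is surjective, so the complex is exact by a count of ranks. Its middle term is therefore unipotent on $C_{n-1}/S$. By Theorem \ref{thm:C}, the graded pieces of $\cV_n$ are pullbacks of tensor powers of the dual of this term. The first assertion follows by induction.

By Proposition \ref{prop:universal}, evaluation at $1$ identifies the sheaf of $C_{n-1}$-horizontal maps $\cV_n\to\cW$ with $O_n^*\cW$. The base point makes $O_n^*\cW$ a unipotent integrable connection on $C_{n-1}/S$. The identification respects the connections, because $1$ is horizontal. So horizontal maps $\mathcal{U}_n\to\cW$ correspond to horizontal maps $\mathcal{U}_{n-1}\to O_n^*\cW$, and we conclude by induction.
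\end{proof}

\section{Explicit formulae}\label{sec:formulae}

\subsection{The relative connection}

Choose $\eta\in\Gamma(U_0,\omega_C(Z)\hot I)$ with polar part \eqref{eq:polar} at each $Q_i$, and with residue $c_P$ at each marking $P$ in $U_0$. This is possible because the residues add up to zero. Let $\omega_1,\ldots,\omega_g$ be a basis of $H^0(\omega_C)$, with expansions $\omega_j=f_{ij}(t_i)dt_i$ at $Q_i$. The matrix $W=(f_{ij}(X_i))$ is invertible over $A$, by the definition of a chart.

\begin{proposition}\label{prop:theta}
We have
\[
\theta_0=\eta+\sum_{i,j}\omega_j\otimes(W^{-1})_{ji}\big(Y_i-\Res_{Q_i}h_i^{-1}\eta\big).
\]
\end{proposition}

\begin{proof}
The form $\theta_0-\eta$ has no poles, so it equals $\sum_j\omega_j\otimes m_j$ for some $m_j\in I$. By \eqref{eq:Y}, $Y_i=\Res_{Q_i}h_i^{-1}\eta+\sum_jW_{ij}m_j$.
\end{proof}

\subsection{The Gauss--Manin connection}

Let $\Sigma$ be a finite set of disjoint sections of the smooth locus, containing $Z$ and the $Q_i$, with affine complement. Choose local equations $t_Q$ for $Q\in\Sigma$, with $t_{Q_i}=t_i$. Such data exist \'etale locally on $S$. We use the base point defined by $\ev(d\log t_O)=0$.

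Choose a linear splitting $s:\omega_C\to\Omega^1_C$ over $C\setminus\Sigma$, and write
\[
s(dt_Q)=dt_Q+\xi_Q,\qquad\xi_Q\in\Omega^1_S(\!(t_Q)\!).
\]
The vector fields $\xi_Q\partial_{t_Q}$ form a Kodaira--Spencer cocycle. Expand $\theta_0=\vartheta_Qdt_Q$, and write $\vartheta_Q=\sum_w\vartheta_{Q,w}\,w$, where $w$ now runs over the words in the free generators $X_i,Y_i,c_{P_j}$. For each such generator $x$, put
\[
H_x=\sum_{Q\in\Sigma}\ \sum_{w,w',w''}\Res\big(\xi_Q\,\vartheta_{Q,w}\,\vartheta_{Q,w'xw''}\big)\otimes w''ww'\ \in\ \Omega^1_S\hot I ,
\]
where $\Res$ takes the coefficient of $t_Q^{-1}$. When $2$ is invertible, $H_x$ is the cyclic derivative with respect to $x$ of $H=\frac12\sum_Q\Res(\xi_Q\vartheta_Q^2)$.

\begin{theorem}\label{thm:hamilton}
We have $\delta X_i=H_{Y_i}$, $\delta Y_i=-H_{X_i}$, and $\delta c_P=[c_P,H_{c_P}]$ for $P\ne O$.
\end{theorem}

\begin{proof}
Let $\partial$ be the universal $R$-linear derivation of $\Lambda$, with values in the free complete bimodule on the symbols $\partial x$. Let $\tr$ be the map from this bimodule to $\bigoplus_x\Lambda$ which sends $w'(\partial x)w''$ to $w''w'$ in the summand $x$. It kills commutators with $\Lambda$. By definition,
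\[
\sum_x\tr(H_x\,\partial x)=\sum_Q\Res\tr(\xi_Q\vartheta_Q\,\partial\vartheta_Q).
\]
Write $\wt\theta_0=s(\theta_0)+\alpha$ on $C\setminus\Sigma$. At $Q$, we then have $\wt\theta_0=\vartheta_Qdt_Q+\psi_Q$ with $\psi_Q=\xi_Q\vartheta_Q+\alpha$. The residue theorem for $\tr(\alpha\,\partial\theta_0)$ gives
\begin{equation}\label{eq:reciprocity}
\sum_x\tr(H_x\,\partial x)=\sum_Q\Res\tr(\psi_Q\,\partial\vartheta_Q).
\end{equation}
If $Q$ is not one of the $Q_i$, then $\psi_Q$ is regular. The term of index $Q$ is then $\tr(\beta_Q\,\partial c_Q)$, to be read as zero if $Q\notin Z$.

Now let $Q=Q_i$. Write $\wt\theta_i=v\,dt+\beta$, with $\beta$ regular, and omit the other indices. By \eqref{eq:lift},
\[
\vartheta=hvh^{-1}+t^{-1}-h^{-1},\qquad\psi=h\beta h^{-1}+(\delta X)h^{-1}.
\]
Put $\nabla_t=\partial_t+[\vartheta,\,\cdot\,]$. Differentiating the first formula gives
\[
\partial\vartheta=h(\partial v)h^{-1}+\nabla_t\big((\partial X)h^{-1}\big).
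\]
We integrate by parts and use $\nabla_t\psi=\delta\vartheta$, which is \eqref{eq:lax}. This yields
\begin{equation}\label{eq:local}
\Res\tr(\psi\,\partial\vartheta)=\Res\tr(\beta\,\partial v)+\Res\tr\big(\delta X\,(\partial v)h^{-1}\big)-\Res\tr\big(h^{-1}(\delta\vartheta)\,\partial X\big).
\end{equation}
The first term is again $\tr(\beta_Q\,\partial c_Q)$. For the others, differentiate the two expressions \eqref{eq:Y} for $Y$:
\begin{align*}
\partial Y&=\Res\big((\partial v)h^{-1}+vh^{-1}(\partial X)h^{-1}\big),\\
\delta Y&=\Res\big(h^{-1}\delta\vartheta+h^{-1}(\delta X)vh^{-1}\big).
\end{align*}
In the second line we replaced $h^{-1}\vartheta$ by $vh^{-1}$. Their difference involves only powers $t^{-n}$ with $n\ge3$, so it does not affect the residue. On substituting in \eqref{eq:local}, the two terms containing both $\delta X$ and $\partial X$ cancel by cyclicity. Thus \eqref{eq:reciprocity} becomes
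\[
\sum_x\tr(H_x\,\partial x)=\sum_i\tr(\delta X_i\,\partial Y_i-\delta Y_i\,\partial X_i)+\sum_{P\in Z}\tr(\beta_P\,\partial c_P).
\]
Our choice of base point gives $\beta_O=0$. Compare the summands and use \eqref{eq:deltac}.
\end{proof}

\section{Elliptic curves}\label{sec:elliptic}

Let $E$ be an elliptic curve in Weierstrass form. We use the chart $Q_1=O$, $t=-x/y$, so that $U_0=E\setminus O$.

\begin{example}
Let $Z=\{O\}$, so that $\Lambda=R\nc{X,Y}$ and $c=c_O=[X,Y]$. The polar part \eqref{eq:polar} simplifies to $-X(1+c)t^{-1}h^{-1}dt$. For $n\ge0$, let $\eta_n=(t^{-n-2}+\sum_{m\ge1}\eta_{n,m}t^m)dt$ be the unique form of this shape which is regular on $U_0$. Proposition \ref{prop:theta} gives the elliptic KZB form over $\ZZ$:
\[
\theta_0=\omega^{(0)}\otimes L'(X)^{-1}\Big(Y+\sum_{n,m}\eta_{n,m}X^{m+1}(1+c)X^n\Big)-\sum_{n\ge0}\eta_n\otimes X(1+c)X^n .
\]
\end{example}

\subsection{Comparison with the universal vector extension}\label{par:comparison}

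The class of the $\mathbb{G}_a$-torsor $\pi:E^\natural\to E$ generates $H^1(E,\cO_E)$. So we can write $\pi^{-1}U_0=\Spec\cO(U_0)[T]$, where $T-1/t$ is a fibre coordinate near $\pi^{-1}O$ which vanishes at the identity. In other words, $E^\natural$ is the scheme of frames of $\cP/\cP X^2$, with universal frame $e_0(1-TX)$.

We obtain a map of torsors $E^\flat\to E^\natural$, over the homomorphism $G\to\mathbb{G}_a$ given by $-X^*$. Since $\Delta X\equiv X\otimes1+1\otimes X$ modulo terms of degree two, $(X^*)^n$ equals $n!\,(X^n)^*$ plus terms of lower degree. Hence $E^\flat=E^\natural$ in characteristic zero. This completes the proof of Theorem \ref{thm:A}.

In characteristic zero, write $\omega^{(n)}=\varphi^{(n)}\omega^{(0)}$. On each complex fibre, $E^\natural$ has uniformising coordinates $(z,w)$ with $\omega^{(0)}=dz$, $\nu=dw$ and
\begin{equation}\label{eq:Theta}
\Theta(a):=\sum_{n\ge0}\varphi^{(n)}a^{n-1}=e^{wa}\frac{\sigma(z+a)}{\sigma(z)\sigma(a)} .
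\end{equation}
This is \cite[Proposition 7.1 and Remark 3.4]{FM}, with the theta function rewritten in terms of $\sigma$. We verify algebraic identities on the complex fibres of \eqref{eq:weierstrass}.

\begin{proposition}\label{prop:comparison}
Let $R$ be smooth over a ground field of characteristic zero, and let $Z$ consist of torsion sections. Let $\mathcal{H}^\vee$ be the complete algebra of \cite[\S5.3]{FM}. There is an isomorphism of algebras $\Lambda\cong\mathcal{H}^\vee$, with $X\mapsto L^{-1}(a)$, under which the relative KZB connection of \cite{FM} is $\pi^*\nabla$. Their absolute connection is the pullback of an integrable $\delta'$-lift of $\nabla$, where $\delta'=d+\Phi$ is their connection on $\mathcal{H}^\vee$.
\end{proposition}

\begin{proof}
Put $X=L^{-1}(a)$, and consider the power series in $a$
\[
\chi=-\frac1{X\,\Theta(-a)}=e^{wa}\frac{\sigma(z)\sigma(a)}{X\sigma(z-a)} .
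\]
It has constant term $1$, and its coefficients are regular functions on $\pi^{-1}U_0$. Since $z=L(t)$, the series
\begin{equation}\label{eq:chi}
\chi\cdot(1-X/t)=e^{wa}\cdot\frac{\sigma(z)}{t}\cdot\frac{\sigma(a)}{X}\cdot\frac{t-X}{\sigma(z-a)}
\end{equation}
is regular along $\pi^{-1}O$ and equals $1$ at the identity. So $e_0\mapsto\chi$ identifies $\pi^*\cP_X$ with $\cO_{E^\natural}\hot\mathcal{H}^\vee$.

Let $\partial_w$ be the vector field along the fibres of $\pi$ with $\nu(\partial_w)=1$. By \cite[Theorems 5.15 and 6.10]{FM}, their absolute connection is integrable and acts along $\partial_w$ as $\partial_w-a$. This operator kills both $\chi$ and \eqref{eq:chi}. So the connection forms in these two frames have zero contraction with $\partial_w$. By integrability, they also have zero Lie derivative along $\partial_w$. In characteristic zero, this means that they come from $E$.

We thus obtain an $\mathcal{H}^\vee$-connection on $\cP_X$, with an integrable $\delta'$-lift. Consider its classifying map $\Lambda\to\mathcal{H}^\vee$. Modulo $I^2$, it sends $X$ to $a$, each $c_P$ with $P\ne O$ to minus the generator of the same name in \cite{FM}, and $Y$ to $-b$ plus a combination of these elements. Both algebras are free on these generators, so the map is an isomorphism.
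\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
By Proposition \ref{prop:comparison} and Lemma \ref{lem:renormalise}, it only remains to compute $Y$. The form $\theta_1$ has degree at most one in $b$, and hence so does $Y$. The residue of \eqref{eq:FM} at the identity is $-[a,b]$. Therefore $[X,Y]=c_O=-[a,b]$, which determines the part of $Y$ of degree one.

For $b=0$, formula \eqref{eq:chi} gives
\[
\theta_1=\Big(L'(t)\zeta(L(t))-\frac1t+\frac1{t-X}-L'(t)\zeta(L(t)-a)\Big)dt .
\]
By \eqref{eq:Y}, the part of $Y$ of degree zero is the value of the bracket at $t=X$. As $\zeta(z)=1/z+O(z^3)$, the last two terms contribute $-L''(X)/2L'(X)$.
\end{proof}

\begin{remark}
On the upper half-plane, with base point $dz$, the formulae of \cite[\S1.3]{FM} give the form $\beta$ of Lemma \ref{lem:renormalise} in terms of Eisenstein series:
\[
\beta=\frac{d\tau}{2\pi i}\sum_{k\ge1}(2k-1)G_{2k}(\tau)\ad_a^{2k-1}b .
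\]
One can see its effect on the part of $\delta X$ which is linear in $Y$. The derivation $\Phi$ alone gives $\frac{d\tau}{2\pi i}(\ad_X/\ad_a)^2Y$, which involves the denominators of $L$. Adding $\ad_\beta$ turns this into $\frac{d\tau}{2\pi i}\ad_X^2\big(\wp(\ad_a)+G_2\big)Y$. Up to a constant, $\wp(\ad_a)$ is the $x$-coordinate of a difference of two points of the formal group, so the logarithm has disappeared.
\end{remark}

\subsection{Denominators of the Kronecker differentials}

Let $R$ be the ring in \eqref{eq:weierstrass}, and let $R_0=\ZZ[a_1,a_2,a_3,a_4,a_6]$. The discriminant is non-zero modulo every prime, so $R\cap(R_0\otimes\QQ)=R_0$. We have $L'(X)=\sum_ml_mX^m$ with $l_m\in R_0$ and $l_0=1$. Hence, with $a=L(X)$, the invariant derivation $\partial_a=L'(X)^{-1}\partial_X$ preserves $R_0[\![X]\!]$. Define $\mathsf{B}_k\in R_0\otimes\QQ$ by
\[
\frac aX=\sum_{k\ge0}\mathsf{B}_k\frac{a^k}{k!}.
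\]
The following lemma is of a known type \cite{Katz,Clarke}. We include its short proof.

\begin{lemma}\label{lem:staudt}
For $k\ge1$, the denominator of $\mathsf{B}_k$ is squarefree. An odd prime $\ell$ divides it if and only if $\ell-1$ divides $k$. It is even if $k=2^j$ with $j\ge0$.
\end{lemma}

\begin{proof}
We have
\[
\mathsf{B}_k=\sum_m\frac{l_m}{m+1}\,(\partial_a^kX^m)(0).
\]
The operator $\partial_a^k$ is a combination of powers of $\partial_X$ with coefficients in $R_0[\![X]\!]$, so $m!$ divides $(\partial_a^kX^m)(0)$. The number $m!/(m+1)$ is an integer, except that it has denominator $m+1$ when $m+1$ is prime, and denominator $2$ when $m=3$. So the denominator of $\mathsf{B}_k$ is squarefree, and an odd prime $\ell$ can only come from the term $m=\ell-1$.

Modulo $\ell$, the operator $\partial_a^\ell$ is an invariant derivation, hence a constant multiple of $\partial_a$. If $\ell-1$ does not divide $k$, then $\partial_a^k$ is a multiple of $\partial_a^{k'}$ for some $k'<\ell-1$. So $(\partial_a^kX^{\ell-1})(0)$ vanishes modulo $\ell$, and $\mathsf{B}_k$ is $\ell$-integral.

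For the remaining assertions, specialise $a_1$ to $-1$ and the other $a_i$ to $0$. Then $L(X)=\log(1+X)$, and $\mathsf{B}_k$ becomes the $k$th Bernoulli number. Apply the von Staudt--Clausen theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
The scheme $E^\natural$ is normal, and each of its points of codimension one has characteristic zero or lies in $\pi^{-1}U_0$. Therefore $N\omega^{(n)}$ extends over $R$ if and only if $N\varphi^{(n)}\in\cO(U_0)[T]$.

By \eqref{eq:Theta}, $\varphi^{(1)}=w+\zeta(z)$. Since $L(t)=t+a_1t^2/2+\cdots$, the function $\varphi^{(1)}+a_1/2-T$ is regular on $E^\natural_\QQ$ and vanishes at the identity. By Theorem \ref{thm:A}, it is zero.

Let $(x(X),y(X))$ be the formal point of $E$ with parameter $X$. The addition formula for $\zeta$ reads
\[
\zeta(z+a)-\zeta(z)-\zeta(a)=\frac{y(X)-y}{x(X)-x}+\frac{a_1}2 .
\]
Together with \eqref{eq:Theta}, it gives
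\[
\partial_a(X\Theta)=(T+\mu)\,X\Theta,\qquad\mu=\frac{y(X)-y}{x(X)-x}+\frac1{XL'(X)} .
\]
Here $X^2x(X)\in1+XR_0[\![X]\!]$ and $y(X)=-x(X)/X$. So the poles of the two terms of $\mu$ cancel, and $\mu\in\cO(U_0)[\![X]\!]$. By induction, $q_n=\partial_a^n(X\Theta)|_{a=0}$ is a monic polynomial of degree $n$ in $\cO(U_0)[T]$. In particular, the $q_n$ form a basis of $\cO(U_0)[T]$ over $\cO(U_0)$.

Multiplying $X\Theta$ by $a/X$, we find
\[
n!\,\varphi^{(n)}=\sum_{k=0}^n\binom nk\mathsf{B}_k\,q_{n-k}.
\]
As $R$ is a direct summand of $\cO(U_0)$, the function $N\varphi^{(n)}$ is integral exactly when $\frac N{n!}\binom nk\mathsf{B}_k\in R_0$ for all $k$. The case $k=0$ shows that $n!$ divides $N$. So the least $N$ is $n!\,N'$, where $N'$ is the least common denominator of the $\binom nk\mathsf{B}_k$. By Lemma \ref{lem:staudt}, $N'$ is squarefree.

By Lucas's theorem, a prime $\ell$ does not divide $\binom nk$ exactly when each digit of $k$ in base $\ell$ is at most the corresponding digit of $n$. An odd prime $\ell$ thus divides $N'$ if and only if some $k\ge1$ with this property is divisible by $\ell-1$. Since $k\equiv s_\ell(k)$ modulo $\ell-1$, such a $k$ exists if and only if $s_\ell(n)\ge\ell-1$. For $\ell=2$ this inequality always holds, and taking for $k$ a power of $2$ in the binary expansion of $n$ shows that $N'$ is even.
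\end{proof}

\end{document}
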